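# Optimal quantum algorithms for the geometric mean of any number of matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Karcher mean extends the matrix geometric mean from two positive definite matrices to any number of them. It is defined only implicitly, as a Riemannian barycentre or as the solution of a nonlinear matrix equation, whereas existing quantum algorithms for geometric means rely on formulas for two matrices. We give a quantum subroutine that block-encodes the weighted Karcher mean of matrices $I/\kappa_j\le A_j\le I$ with normalisation $3$ and error $\epsilon$. It makes $O(\kappa_j\log(1/\epsilon))$ queries to a block-encoding of each $A_j$, and its gate count is nearly linear in $\kappa=\max_j\kappa_j$. This solves a problem raised by Liu, Wang, Wilde and Zhang. We also prove a matching lower bound. Already for two matrices, the cost of a block-encoding with constant normalisation falls from the best previous $\widetilde O(\kappa^2)$ to $\Theta(\kappa\log(1/\epsilon))$. We apply the construction to algebraic Riccati equations and their higher-order analogues, to metric learning, and to the estimation of geometric fidelities of several quantum states.

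## I. Introduction

Positive definite matrices describe covariances, diffusion tensors and quantum states, and one often needs to average them. For two matrices, the average adapted to their Riemannian geometry is the geometric mean $A\#C$. For three or more it is the Karcher mean [2, 3], which is used in imaging, elasticity and radar processing. Classical algorithms compute it by iteration, at a cost polynomial in the dimension.

Liu, Wang, Wilde and Zhang [1] showed that $A\#C$ can be embedded in a unitary at a cost governed by the conditioning of the inputs. If $I/\kappa\le A,C\le I$, their block-encoding takes $\widetilde O(\kappa^3)$ queries and has normalisation $2\sqrt\kappa$. They proposed extending it to more than two matrices, and identified the absence of an explicit formula as the obstacle. Running a classical iteration on block-encodings does not remove this obstacle. Each iterate calls its predecessor many times, so the cost grows exponentially with the number of iterations.

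Later work has also concerned two matrices. Dinh and Nghiem [4] treated Kubo–Ando means. Wang and Liu [5] reduced the query count for $A\#C$ to $O(\kappa\log(\kappa/\epsilon))$ and allowed certain non-normal inputs, but their normalisation is $4\kappa$. The normalisation multiplies the cost of reading out an expectation value. Since $\|A\#C\|\le1$, one would like it to be a constant.

We obtain constant normalisation and optimal query complexity for any number of matrices. The first step approximates the Karcher mean by a shallow composition of arithmetic and harmonic means, which can be viewed as a series–parallel electrical network. The network is superpolynomially large, but a small quantum circuit implements its wiring, and composing its layers does not worsen the conditioning. The second step computes the response of the whole network at once, so no iterate is ever block-encoded.

Several ingredients have precedents. Pálfia [6] gave an abstract Schur-complement representation of multivariable operator means, including the Karcher mean. Our iteration combines the Richardson iteration of Bini and Iannazzo [7], the order-based contraction argument of Lim and Pálfia [8], and operator monotone rational approximation of the logarithm, as in [9]. The second step uses the transducers of Belovs, Jeffery and Yolcu [10]. High-precision implementations of transducers are given by Low [11] and An et al. [12], and Low also treats Cayley transforms, Schur complements and separate query schedules. We prove the versions that we need. Our contributions are the efficient network for the Karcher mean, the resulting algorithms and the matching lower bound.

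### A. Summary of our results

**Karcher means.** Theorem 6 block-encodes the weighted Karcher mean of $m$ matrices, any of which may be replaced by its inverse. To our knowledge, it is the first efficient quantum algorithm for $m\ge3$. The table compares it with earlier bounds for $A\#C$. For those bounds, the last column follows by singular value amplification [13].

| | Matrices | Normalisation | Queries | Queries at constant normalisation |
|---|---|---|---|---|
| Liu et al. [1] | 2 | $2\sqrt\kappa$ | $\widetilde O(\kappa^3)$ | $\widetilde O(\kappa^{3.5})$ |
| Wang and Liu [5] | 2 | $4\kappa$ | $O(\kappa\log(\kappa/\epsilon))$ | $\widetilde O(\kappa^2)$ |
| This paper | any number | $3$ | $O(\kappa\log(1/\epsilon))$ | $\Theta(\kappa\log(1/\epsilon))$ |

**Nonlinear matrix equations.** Corollary 7 block-encodes the solution of $Y(AY)^{p-1}=C$ with normalisation optimal up to a constant. The number of queries to each coefficient is linear in that coefficient's own condition number.

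**Geometric fidelities.** For $d$-dimensional states $\rho_j\ge I/\kappa$, Theorem 10 estimates the trace of their Karcher mean with $O(\sqrt{d\kappa}\,\epsilon^{-1}\log(1/\epsilon))$ queries per state. Here $d\le\kappa$. For two states this improves the bound $\widetilde O(\kappa^{3.5}/\epsilon)$ of [1], as well as the worst case of a recent bound of Ahammad [14].

**Optimality.** Theorem 11 gives the lower bound $\Omega(\kappa_j\log(1/\epsilon))$ for each oracle separately. When the $\kappa_j$ are equal, it holds for all $\epsilon$ below a constant that depends on the weights.

**Organisation of this paper.** Section II fixes definitions, Section III presents the subroutines, and Section IV applies them. Section V treats optimality and $\mathsf{BQP}$-completeness, and Section VI lists the remaining questions. The longer proofs are in the appendices.

## II. Background

Inputs are $d\times d$ matrices, with $d$ a power of two. The operator norm is $\|\cdot\|$, and logarithms are natural. We fix positive weights $w_1,\dots,w_m$ with sum one.

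### A. Matrix geometric means

For $A,C>0$ and $t\in[0,1]$, the weighted geometric and harmonic means are
$$A\#_tC=A^{1/2}(A^{-1/2}CA^{-1/2})^tA^{1/2},\qquad A\,!_t\,C=\big((1-t)A^{-1}+tC^{-1}\big)^{-1}.$$
Both commute with invertible congruences $X\mapsto SXS^\dagger$. We write $\#$ for $\#_{1/2}$.

**Definition 1 (Karcher mean [2, 3, 8]).** The Karcher mean $\Lambda=\Lambda(w;X_1,\dots,X_m)$ of positive definite matrices is the unique positive definite solution of
$$\sum_j w_j\log(\Lambda^{-1/2}X_j\Lambda^{-1/2})=0.\tag{1}$$
Equivalently, it minimises $\sum_jw_j\,\delta(Y,X_j)^2$ over $Y>0$, where $\delta(Y,X)=\|\log(Y^{-1/2}XY^{-1/2})\|_2$ is the Riemannian distance.

For two matrices, $\Lambda((1-t,t);A,C)=A\#_tC$. By (1), scaling $X_j$ by $c>0$ scales $\Lambda$ by $c^{w_j}$. Inserting $1-1/x\le\log x\le x-1$ in (1) gives
$$\Big(\sum_jw_jX_j^{-1}\Big)^{-1}\le\Lambda\le\sum_jw_jX_j.\tag{2}$$
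The Karcher mean is also monotone in each argument [15].

### B. Networks

We use the Hilbert-space description of effective conductance from the theory of composites [16].

**Definition 2 (Network).** A network consists of a finite-dimensional Hilbert space $\mathcal H$, orthogonal projectors $\Pi_1,\dots,\Pi_m$ with sum $I$, and an orthogonal decomposition $\mathcal H=\mathbb Cu\oplus\mathcal E\oplus\mathcal J$ with $\|u\|=1$. Vectors in the range of $\Pi_j$ have *label* $j$. We also write $\mathcal E,\mathcal J$ for their tensor products with $\mathbb C^d$.

Let $\mathbf X=\sum_j\Pi_j\otimes X_j$ satisfy $\mathbf X+\mathbf X^\dagger>0$. The *response* $M(\mathbf X)$ is defined by
$$\mathbf X(u\otimes x+y_{\mathcal E})=u\otimes M(\mathbf X)x+y_{\mathcal J},\qquad y_{\mathcal E}\in\mathcal E,\quad y_{\mathcal J}\in\mathcal J.\tag{3}$$

The compression of $\mathbf X$ to $\mathcal E$ is invertible, so (3) has exactly one solution for each $x\in\mathbb C^d$. When $\mathbf X>0$, it is the optimality condition for
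$$\langle x,M(\mathbf X)x\rangle=\min_{y\in u\otimes x+\mathcal E}\langle y,\mathbf Xy\rangle.\tag{4}$$
In this case $0<M(\mathbf X)\le\|\mathbf X\|I$. Note also that $M(I\otimes X)=X$.

### C. Block-encodings and transducers

**Definition 3 (Block-encoding [13]).** A unitary $U$ with $a$ ancilla qubits is an $(\alpha,a,\epsilon)$-block-encoding of $Y$ if $\|Y-\alpha\langle0|_aU|0\rangle_a\|\le\epsilon$.

Queries may be inverted and controlled. Gates are arbitrary one- and two-qubit unitaries that do not depend on the oracles.

A *transducer* [10] is a unitary $T=GO$ on $\mathcal P\oplus\mathcal Q$, where $\mathcal Q=\mathcal Q_0\oplus\dots\oplus\mathcal Q_m$. The unitary $G$ is known. The unitary $O$ is the identity on $\mathcal P\oplus\mathcal Q_0$ and applies an oracle $O_j$ on each $\mathcal Q_j$ with $j\ge1$.

Given positive integer *delays* $\tau_0=1,\tau_1,\dots,\tau_m$, put $D(z)=\bigoplus_jz^{\tau_j}I_{\mathcal Q_j}$. The *transfer function* is the rational function
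$$F(z)=T_{\mathcal{PP}}+T_{\mathcal{PQ}}D(z)\big(I-T_{\mathcal{QQ}}D(z)\big)^{-1}T_{\mathcal{QP}}.$$
For all but finitely many $z$,
$$T\big(\xi\oplus D(z)v\big)=\xi'\oplus v\quad\Longrightarrow\quad\xi'=F(z)\xi.\tag{5}$$
For $|z|<1$ such a $v$ exists for every $\xi$, and comparing norms gives $\|F(z)\|\le1$.

The following lemma is a variant of results in [10–12].

**Lemma 4 (Implementing a transducer).** Let $r\in(0,1]$, $B\ge1$ and $\epsilon\in(0,1/2)$. Suppose that $\|F(z)\|\le B$ for $|z-1|\le r$. Then $F(1)$ can be block-encoded on $\mathcal P$ with normalisation $\sqrt2$ and error $\epsilon$ in $K=O(r^{-1}\log(B/\epsilon))$ steps, using $\lceil K/\tau_j\rceil$ calls to each $O_j$. Each step uses one controlled $G$, $O(1)$ reversible computations of the index of the summand $\mathcal Q_j$, and $m\operatorname{polylog}(mK\max_j\tau_j)$ further gates.

*Proof.* See Appendix B. ∎

## III. Quantum subroutines for Karcher means and algebraic Riccati equations

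### A. A network for the Karcher mean

**Lemma 5 (Network approximation).** Let $\kappa\ge2$ and $\eta\in(0,1/4]$. There is a network on $\operatorname{polylog}(m\kappa/\eta)$ qubits, depending only on $w,\kappa,\eta$, such that
$$e^{-2\eta}\Lambda(w;X_1,\dots,X_m)\le M(\mathbf X)\le e^{2\eta}\Lambda(w;X_1,\dots,X_m)$$
whenever $cI/\kappa\le X_j\le cI$ for some $c>0$ and all $j$. Preparing $u$, computing the label, and reflecting about $\mathcal E$ or $\mathcal J$ each take $m\operatorname{polylog}(m\kappa/\eta)$ gates.

*Proof sketch.* The full proof is in Appendix A. For a step size $\mu=\Theta(1/\log(\kappa/\eta))$, the function $1+\mu\log x$ is close to a convex combination of the functions $1\,!_\theta\,x$ on the relevant interval. A Richardson step for (1) is therefore close to an average of harmonic means. Such an average is order preserving, and $O(\log^2(\kappa/\eta))$ steps suffice. Each step adds one small tensor factor to the network. ∎

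### B. Quantum subroutine for the Karcher mean

**Theorem 6 (Block-encoding of the Karcher mean).** Suppose that $U_j$ is a $(1,a,0)$-block-encoding of $A_j$, where $I/\kappa_j\le A_j\le I$ and $\kappa_j\ge2$ for $j=1,\dots,m$. Choose signs $s_j\in\{\pm1\}$, and put
$$Y=\Lambda(w;A_1^{s_1},\dots,A_m^{s_m}),\qquad\alpha=\prod_{j:\,s_j=-1}\kappa_j^{w_j},\qquad\kappa=\max_j\kappa_j.$$
For $\epsilon\in(0,1/2)$, there is a $(3\alpha,\ a+\operatorname{polylog}(m\kappa/\epsilon),\ \alpha\epsilon)$-block-encoding of $Y$ that uses

- $O(\kappa_j\log(1/\epsilon))$ queries to each $U_j$;
- $(a+m)\,\kappa\operatorname{polylog}(m\kappa/\epsilon)$ gates; and
- $\operatorname{poly}(a,m,\kappa,\log(1/\epsilon))$ classical time.

All implied constants are absolute.

When no input is inverted, $\alpha=1$. In every case some admissible input has $Y=\alpha I$, so the normalisation is optimal up to a constant factor.

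*Proof sketch.* The full proof is in Appendix C. It has three parts.

1. Rescale $A_j^{s_j}$ to a matrix $X_j\le I/2$. One query layer and one reflection form a transducer for the Cayley transform of $X_j$.
2. Apply these transducers according to the network label, and then reflect in $\mathcal J$. This is a transducer for the Cayley transform of $M(\mathbf X)$. Moving $z$ by a small multiple of $1/\kappa$ changes each $X_j$ by a small relative error. The response then stays bounded, however large the network is.
3. Undo the Cayley transform with a short Laurent polynomial. Its factors are composed before Lemma 4 is applied, so that $\log(1/\epsilon)$ is paid only once. ∎

**Remark 1 (Exponentially many matrices).** Suppose that the $\kappa_j$ are equal and the $s_j$ are equal. Suppose also that we have the oracle $\sum_j|j\rangle\langle j|\otimes U_j$ and a $g$-gate circuit preparing $\sum_j\sqrt{w_j}|j\rangle$. The delays and rescalings in the proof then do not depend on $j$. The circuit makes $O(\kappa\log(1/\epsilon))$ queries in total and uses $(a+g)\kappa\operatorname{polylog}(m\kappa/\epsilon)$ gates.

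### C. Two matrices and higher-order Riccati equations

For an integer $p\ge2$, the equation $Y(AY)^{p-1}=C$ has the unique positive definite solution $A^{-1}\#_{1/p}C$ [1]. The case $p=2$ is the Riccati equation $YAY=C$. Taking $m=2$ in Theorem 6 gives the following.

**Corollary 7.** Let $U_A,U_C$ be $(1,a,0)$-block-encodings of $A\ge I/\kappa_A$ and $C\ge I/\kappa_C$, and let $p>1$. With $O(\kappa_A\log(1/\epsilon))$ queries to $U_A$ and $O(\kappa_C\log(1/\epsilon))$ queries to $U_C$, one can block-encode

- $A\#_{1/p}C$ with normalisation $3$ and error $\epsilon$; or
- $A^{-1}\#_{1/p}C$ with normalisation $3\kappa_A^{1-1/p}$ and error $\kappa_A^{1-1/p}\epsilon$.

The subroutines of [1] use $\widetilde O(\kappa_A^2\kappa_C)$ queries to $U_A$ and $\widetilde O(\kappa_A\kappa_C)$ queries to $U_C$. Their normalisations for these two targets are $2\kappa_A^{1/p}$ and $2\kappa_A$.

More general quadratic Riccati equations are treated in [5, 17–19], with costs expressed through resolvents and spectral projectors of an associated matrix. We do not claim a polynomial improvement over those methods for $YAY=C$. Corollary 7 covers every $p>1$ and gives a separate bound for each oracle, which Theorem 11 matches.

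### D. Factorised inputs

Covariance matrices often come as products $G^\dagger G$. Access to the factors reduces the dependence on $\kappa$ further.

**Lemma 8.** Suppose that $A_j=G_j^\dagger G_j\ge I/\kappa$, where the rectangular matrices $G_j$ have a common size and are block-encoded exactly with normalisation one. Then $\Lambda(w;A_1,\dots,A_m)$ can be block-encoded with normalisation one and error $\epsilon$, using $O(\sqrt\kappa\log(1/\epsilon))$ queries to each $G_j$.

*Proof.* Take the network of Lemma 5 with $X_j=A_j$ and $\eta=\epsilon/8$. Put $\mathbf G=\sum_j\Pi_j\otimes G_j$, and let $P$ be the orthogonal projector onto $\mathbf G\mathcal E$. Then (4) is a least-squares problem, and its solution gives
$$M(\mathbf X)=(u^\dagger\otimes I)\,\mathbf G^\dagger(I-P)\mathbf G\,(u\otimes I).\tag{6}$$

Let $\Pi_{\mathcal E}$ project onto $\mathcal E$. The matrix $\Pi_{\mathcal E}\mathbf G^\dagger$ has kernel $(\mathbf G\mathcal E)^\perp$, and its nonzero singular values are at least $\kappa^{-1/2}$. There is an even real polynomial of degree $O(\sqrt\kappa\log(1/\epsilon))$ that equals $1$ at $0$, is bounded by $1$ on $[-1,1]$, and is bounded by $\epsilon/2$ on $[\kappa^{-1/2},1]$ [20]. Singular value transformation [13] with this polynomial block-encodes $I-P$ to error $\epsilon/2$. It remains to multiply the factors in (6). ∎

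## IV. Applications

### A. Metric learning from several data sets

Weighted geometric mean metric learning [21] balances a similarity matrix $A$ against a dissimilarity matrix $C$ by minimising $(1-t)\delta(Y,A^{-1})^2+t\,\delta(Y,C)^2$. With several data sets or prior metrics, the corresponding loss is $\sum_jw_j\,\delta(Y,A_j^{s_j})^2$, where $s_j=-1$ marks the similarity matrices. Its minimiser is the matrix $Y$ of Theorem 6.

**Corollary 9.** In the setting of Theorem 6, suppose that a circuit prepares a purification of a test state $\xi$. Then $\operatorname{Tr}(Y\xi)$ can be estimated to additive error $\epsilon$, with probability at least $2/3$, using $O(\alpha\kappa_j\epsilon^{-1}\log(\alpha/\epsilon))$ queries to each $U_j$.

*Proof.* Apply Theorem 6 with precision $\epsilon/(2\alpha)$. A Hadamard test followed by amplitude estimation [22] uses the resulting block-encoding $O(\alpha/\epsilon)$ times. ∎

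For $Y=A^{-1}\#C$ this is $\widetilde O(\kappa^{1.5}/\epsilon)$. The same readout applied to the subroutine of [1] costs $\widetilde O(\kappa^4/\epsilon)$.

### B. Estimation of geometric fidelities

For states $\rho_1,\dots,\rho_m$, put $\widehat F_w=\operatorname{Tr}\Lambda(w;\rho_1,\dots,\rho_m)$. By (2) it lies in $[0,1]$. For two states it is the geometric Rényi quasi-entropy of an order in $(0,1)$, and equal weights give the Matsumoto fidelity.

**Theorem 10.** Suppose that $\mathcal O_j$ prepares a purification of a $d$-dimensional state $\rho_j\ge I/\kappa$. Then $\widehat F_w$ can be estimated to additive error $\epsilon$, with probability at least $2/3$, using
$$O\big(\sqrt{d\kappa}\;\epsilon^{-1}\log(1/\epsilon)\big)$$
queries to each $\mathcal O_j$. For $\kappa\ge4$ and $\epsilon$ below an absolute constant, $\Omega(\sqrt\kappa/\epsilon)$ queries are necessary even for the Matsumoto fidelity of two qubit states.

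*Proof.* See Appendix D. ∎

The closest earlier result is Ahammad's estimator for two states [14], which also uses square-root factors obtained from purifications. It allows singular states, has an instance-dependent cost, and comes with a similar lower bound. Under the promise $\rho_1,\rho_2\ge I/\kappa$ alone, its bound is $\widetilde O(\sqrt{d_E}\,\kappa/\epsilon)$, where $d_E\ge d$ is the dimension of the purifying register. Theorem 10 saves a factor of at least $\sqrt\kappa$ in this worst case and allows any number of states.

## V. Optimality and BQP-completeness

**Theorem 11 (Query lower bound).** In the setting of Theorem 6, let $m\ge2$, $d=2$ and $a=1$, and fix $j$ with $\kappa_j\ge4$. There are constants $\epsilon_0,c_0>0$, depending only on $w_j$, with the following property. Suppose that a circuit block-encodes $Y$ with normalisation $\beta\alpha$, where $\beta\ge1$, and error $\alpha\epsilon$ for all admissible oracles. Then it makes $\Omega(\kappa_j\log(1/\epsilon))$ queries to $U_j$ in each of these cases:

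1. $s_j=-1$ and $\epsilon\le\epsilon_0\beta^{-c_0}$;
2. $s_j=+1$, $\kappa_i\ge\kappa_j$ for all $i$, and $\epsilon\le\epsilon_0\beta^{-c_0}$;
3. $s_j=+1$ and $\epsilon\le\epsilon_0(\beta\kappa_j)^{-c_0}$.

The implied constant depends only on $w_j$.

*Proof.* See Appendix E. ∎

For fixed weights and equal $\kappa_j$, Theorem 6 is therefore optimal for all $\epsilon$ below a constant. For unequal $\kappa_j$, it is optimal for every oracle at once when $\epsilon$ is below an inverse polynomial in $\kappa$. Some restriction of this kind is needed, because $A\#I=A^{1/2}$ can be approximated to constant error by a polynomial of constant degree.

The $\mathsf{BQP}$-complete problem of [1] also extends to many matrices.

**Problem 1 (Karcher mean).** The input consists of $m=\operatorname{poly}(n)$ rational weights, signs $s_j$, and classical circuits listing the nonzero entries in each row of $O(1)$-sparse $2^n\times2^n$ matrices $A_j$. It is promised that $I/\kappa\le A_j\le I$ with $\kappa=\operatorname{poly}(n)$. With $Y$ as in Theorem 6, decide whether measuring the first qubit of $Y^2|0\rangle/\|Y^2|0\rangle\|$ gives $0$ with probability at least $2/3$ or at most $1/3$.

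**Corollary 12.** Problem 1 is $\mathsf{BQP}$-complete.

*Proof.* The special case $Y=A^{-1}\#C$ is $\mathsf{BQP}$-hard [1].

For containment, sparse access gives block-encodings of constant multiples of the $A_j$ to any inverse polynomial error [13]. By homogeneity, these constants only rescale $Y$. After the symmetrisation in Appendix C, the oracles encode nearby Hermitian matrices exactly. Monotonicity and homogeneity show that an input error $\epsilon'$ changes $Y$ by a relative error $O(\kappa\epsilon')$.

By (2), $Y/\alpha\ge I/\kappa$. Applying the block-encoding of Theorem 6 twice, with a small enough inverse polynomial error, therefore succeeds with probability $\Omega(\kappa^{-4})$ and prepares a state close to the target. Polynomially many repetitions decide the problem. ∎

## VI. Discussion

In the block-encoding model, the Karcher mean of many matrices needs no more queries per input than the geometric mean of two. The query bound in Appendix C does not depend on the size of the network. It therefore holds for any mean that is a uniform limit of network responses on the promised inputs. This includes every Kubo–Ando mean, since each is an average of weighted harmonic means.

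Our method needs positive weights. It does not cover $A\#_tC$ for $t\notin[0,1]$ or Riccati equations with a linear term, both of which are considered in [1]. We do not know whether the factor $\sqrt d$ in Theorem 10 is necessary. The exact query complexity at low precision with very unequal $\kappa_j$ also remains open.

## References

[1] N. Liu, Q. Wang, M. M. Wilde and Z. Zhang, *Quantum algorithms for matrix geometric means*, arXiv:2405.00673.

[2] M. Moakher, SIAM J. Matrix Anal. Appl. **26**, 735 (2005).

[3] R. Bhatia and J. Holbrook, Linear Algebra Appl. **413**, 594 (2006).

[4] T. H. Dinh and N. A. Nghiem, *Quantum algorithms for computing maximal quantum f-divergence and Kubo–Ando means*, arXiv:2511.10607.

[5] Y. Wang and J.-P. Liu, *Sign embedding quantum algorithms for matrix equations and matrix functions*, arXiv:2604.25333.

[6] M. Pálfia, *Löwner's theorem in several variables*, arXiv:1405.5076.

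[7] D. A. Bini and B. Iannazzo, Linear Algebra Appl. **438**, 1700 (2013).

[8] Y. Lim and M. Pálfia, J. Funct. Anal. **262**, 1498 (2012).

[9] H. Fawzi, J. Saunderson and P. A. Parrilo, Found. Comput. Math. **19**, 259 (2019).

[10] A. Belovs, S. Jeffery and D. Yolcu, *Taming quantum time complexity*, Quantum **8**, 1444 (2024).

[11] G. H. Low, *Multivariate quantum signal processing*, arXiv:2610.01125.

[12] D. An, D. Dong, C. Shao, Y. Zhang and C. Zhao, *Transducer-based linear combination of unitaries: theory and applications*, arXiv:2609.40073.

[13] A. Gilyén, Y. Su, G. H. Low and N. Wiebe, Proc. 51st STOC, 193 (2019).

[14] M. Ahammad, *QPSVT: Quantum pairwise singular value transformation*, arXiv:2612.20026.

[15] J. Lawson and Y. Lim, Math. Ann. **351**, 267 (2011).

[16] G. W. Milton, *The Theory of Composites* (Cambridge University Press, 2002).

[17] P. Rodenas-Ruiz, A. Zhao and J. Lee, *Quantum solvers for nonlinear matrix equations in quantum chemistry*, arXiv:2605.16189.

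[18] J. Wang, Y. Wang, B. Li, J.-P. Liu and Z. Ji, *Near-optimal quantum algorithm and complexity analysis for Riccati problems*, arXiv:2609.37207.

[19] A. M. Dalzell and Y. Su, *Quantum oblique eigenprojection*, arXiv:2609.40254.

[20] L. Lin and Y. Tong, Quantum **4**, 361 (2020).

[21] P. Zadeh, R. Hosseini and S. Sra, *Geometric mean metric learning*, Proc. 33rd ICML (2016).

[22] G. Brassard, P. Høyer, M. Mosca and A. Tapp, Contemp. Math. **305**, 53 (2002).

[23] L. N. Trefethen and J. A. C. Weideman, SIAM Rev. **56**, 385 (2014).

[24] W. N. Anderson and R. J. Duffin, J. Math. Anal. Appl. **26**, 576 (1969).

[25] D. J. Eyre and G. W. Milton, Eur. Phys. J. Appl. Phys. **6**, 41 (1999).

[26] R. Bhatia, *Positive Definite Matrices* (Princeton University Press, 2007).

[27] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

## Appendix A: Proof of Lemma 5

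Write $\lambda=\log(\kappa/\eta)$.

**Step 1: The logarithm as an average of harmonic means.** For $x\in[\kappa^{-2},\kappa^2]$, let
$$f_x(v)=\frac{x}{x+e^v}-\frac1{1+e^v}=\frac{(x-1)e^v}{(x+e^v)(1+e^v)}.$$
Substituting $t=e^v$ shows that $\int_{\mathbb R}f_x=\log x$.

We use the following bound for the trapezoidal rule [23, Theorem 5.1]. Suppose that $f$ is analytic in the strip $|\operatorname{Im}v|<b$, tends to zero uniformly there as $|v|\to\infty$, and has $L^1$ norm at most $N$ on each horizontal line. Then
$$\Big|h\sum_{k\in\mathbb Z}f(kh)-\int_{\mathbb R} f\Big|\le \frac{2N}{e^{2\pi b/h}-1}.$$

For real $v$, $c>0$ and $|y|\le\pi/2$, we have $|c+e^{v+iy}|\ge(c+e^v)/\sqrt2$. Hence $|f_x(v+iy)|\le2|f_x(v)|$, and the bound applies with $b=\pi/2$ and $N=4\log\kappa$. Also $|f_x(v)|\le\kappa^2e^{-|v|}$ on the real line, so the terms with $|k|>n$ contribute at most $2\kappa^2e^{-nh}$. Choose
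$$h=\frac{\pi^2}{\log(1+16\eta^{-1}\log\kappa)},\qquad n=\big\lceil h^{-1}\log(4\kappa^2/\eta)\big\rceil=O(\lambda^2).$$
Then $g(x)=h\sum_{|k|\le n}f_x(kh)$ satisfies
$$|g(x)-\log x|\le\eta\qquad(\kappa^{-2}\le x\le\kappa^2).\tag{A1}$$

Put $\theta_k=e^{kh}/(1+e^{kh})$. Then $f_x(kh)=(1-\theta_k)(1\,!_{\theta_k}x-1)$. Since $\theta_k+\theta_{-k}=1$, the numbers $p_k=(1-\theta_k)/(n+\frac12)$, for $|k|\le n$, sum to one. With $\mu=1/(h(n+\frac12))$ we obtain
$$\sum_{|k|\le n}p_k\,(1\,!_{\theta_k}x)=1+\mu g(x).\tag{A2}$$
Our choices give $\log\kappa\le1/\mu=O(\lambda)$ and $\mu<1$.

**Step 2: An order-preserving iteration.** Define
$$\Phi(Z)=\sum_{j,k}w_jp_k\,(Z\,!_{\theta_k}X_j),\qquad Z_0=X_1,\qquad Z_{l+1}=\Phi(Z_l).$$
The map $\Phi$ preserves order, because each harmonic mean does.

By (2), $cI/\kappa\le\Lambda\le cI$. So for $|\delta|\le\log\kappa$, the spectrum of $e^{-\delta}\Lambda^{-1/2}X_j\Lambda^{-1/2}$ lies in $[\kappa^{-2},\kappa^2]$. Congruence invariance and (A2) give
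$$\Phi(e^\delta\Lambda)=e^\delta\Lambda^{1/2}\Big[I+\mu\sum_jw_j\,g\big(e^{-\delta}\Lambda^{-1/2}X_j\Lambda^{-1/2}\big)\Big]\Lambda^{1/2}.$$
By (A1) and the Karcher equation (1),
$$e^\delta(1-\mu\delta-\mu\eta)\Lambda\le\Phi(e^\delta\Lambda)\le e^\delta(1-\mu\delta+\mu\eta)\Lambda.\tag{A3}$$

Let $\delta_l=\eta+(1-\mu/2)^l(\log\kappa-\eta)$. We claim that $e^{-\delta_l}\Lambda\le Z_l\le e^{\delta_l}\Lambda$. This holds for $l=0$. Assume it for $l$, and put $y=\mu(\delta_l-\eta)\in[0,1]$. Monotonicity and (A3), applied with $\delta=\pm\delta_l$, give
$$e^{-\delta_l}(1+y)\Lambda\le Z_{l+1}\le e^{\delta_l}(1-y)\Lambda.$$
Now $1+y\ge e^{y/2}$, $1-y\le e^{-y/2}$ and $\delta_{l+1}=\delta_l-y/2$, which proves the claim. For
$$L=\big\lceil(2/\mu)\log(\eta^{-1}\log\kappa)\big\rceil=O(\lambda^2)$$
we have $\delta_L\le2\eta$.

**Step 3: A network with response $Z_L$.** Let $\mathcal K$ have the orthonormal basis $|j,k,b\rangle$, with $1\le j\le m$, $|k|\le n$ and $b\in\{0,1\}$. Define
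$$\phi=\sum_{j,k}\sqrt{w_jp_k}\,|j,k\rangle\big(\sqrt{1-\theta_k}\,|0\rangle+\sqrt{\theta_k}\,|1\rangle\big),$$
$$\mathcal F=\operatorname{span}_{j,k}\Big\{|j,k\rangle\big(\sqrt{\theta_k}\,|0\rangle-\sqrt{1-\theta_k}\,|1\rangle\big)\Big\}.$$
Then $\phi$ is a unit vector orthogonal to $\mathcal F$. Set
$$\mathcal H_l=\mathcal K^{\otimes l},\qquad u_l=\phi^{\otimes l},\qquad\mathcal E_0=0,\qquad\mathcal E_{l+1}=(\mathcal F\otimes u_l)\oplus(\mathcal K\otimes\mathcal E_l).$$
Let $\mathcal J_l$ be the orthogonal complement of $\mathbb Cu_l\oplus\mathcal E_l$. The label of a basis string is the index $j$ in its first factor with $b=1$. If there is no such factor, the label is $1$.

We show by induction that the $l$th network has response $Z_l$. This is clear for $l=0$. At level $l+1$, write a vector of $\phi\otimes x+\mathcal F\otimes\mathbb C^d$ as $\sum|j,k,b\rangle\otimes y_{jkb}$. The only constraints on its components are
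$$\sqrt{1-\theta_k}\,y_{jk0}+\sqrt{\theta_k}\,y_{jk1}=\sqrt{w_jp_k}\,x.$$

In (4), minimise first over $\mathcal K\otimes\mathcal E_l$. This can be done separately in each sector $|j,k,b\rangle$. A sector with $b=0$ is a copy of the $l$th network and contributes $\langle y_{jk0},Z_ly_{jk0}\rangle$. A sector with $b=1$ has constant label $j$ and contributes $\langle y_{jk1},X_jy_{jk1}\rangle$.

The remaining minimisation is the variational formula for the parallel sum [24],
$$\min_{\sqrt{1-\theta}\,y_0+\sqrt\theta\,y_1=x}\big(\langle y_0,Zy_0\rangle+\langle y_1,Xy_1\rangle\big)=\langle x,(Z\,!_\theta X)x\rangle.$$
Summing over $j,k$ gives the response $\Phi(Z_l)=Z_{l+1}$.

**Step 4: Circuits.** Pad the ranges of $j$ and $k$ to powers of two by repeating entries with weight zero. Let $V$ first apply a unitary that prepares $\sum_{j,k}\sqrt{w_jp_k}|j,k\rangle$ from the zero string. It then applies to the last qubit, controlled on $k$, the gate
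$$\begin{pmatrix}\sqrt{1-\theta_k}&\sqrt{\theta_k}\\ \sqrt{\theta_k}&-\sqrt{1-\theta_k}\end{pmatrix}.$$
This takes $(m+n)\operatorname{polylog}(mn)$ gates. The unitary $V$ maps the zero string to $\phi$, and it maps the subspace $b=1$ onto $\mathcal F$.

Change basis by $V^{\otimes L}$. Then $u_L$ becomes the zero string. The space $\mathcal E_L$ is spanned by the strings whose last nonzero factor has $b=1$, and $\mathcal J_L$ by those whose last nonzero factor has $b=0$. These conditions, like the label in the original basis, can be computed by one reversible scan of the $L$ factors. This gives the stated bounds. ∎

## Appendix B: Proof of Lemma 4

Let $n\ge8/r$ and $\ell\ge\log_2(4B/\epsilon)$ be the smallest such powers of two, and put $K=2\ell n$. Add a clock register with at least $K+\max_j\tau_j$ values.

**Step 1: Partial sums.** For an input $\xi\in\mathcal P$, prepare $K^{-1/2}\sum_{t<K}|t\rangle\otimes\xi$. For $t=0,\dots,K-1$, do the following.

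1. For each $j\ge1$ such that $\tau_j$ divides $t$, apply $O_j$ on $\mathcal Q_j$, whatever the clock value.
2. Apply $G$ if the clock equals $t$.
3. On each $\mathcal Q_j$ with $j\ge0$, exchange the clock values $t$ and $t+\tau_j$.

The component in $|t+\tau_j\rangle\otimes\mathcal Q_j$ is zero until the exchange at step $t$. The vector placed there receives exactly one call to $O_j$ before $G$ acts on it at step $t+\tau_j$. So if $\xi_t\oplus\bigoplus_jv_{t,j}$ denotes the output of $G$ at step $t$, then
$$\xi_t\oplus\bigoplus_jv_{t,j}=T\Big(K^{-1/2}\xi\oplus\bigoplus_jv_{t-\tau_j,j}\Big),\qquad v_{t,j}=0\text{ for }t<0.$$
Taking generating functions shows that $\xi_t=K^{-1/2}S_t\xi$, where $S_t$ is the coefficient of $z^t$ in $F(z)/(1-z)$. The final component in $\mathcal P$ is therefore $K^{-1/2}\sum_{t<K}|t\rangle\otimes S_t\xi$.

**Step 2: Averaging.** Let $N_0$ be uniform on $\{0,\dots,\ell n-1\}$, and let $N_1,\dots,N_\ell$ be uniform on $\{0,\dots,n-1\}$, all independent. Their sum $N$ is less than $K$.

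Prepare $N_1,\dots,N_\ell$ in uniform superposition, subtract their sum from the clock, and undo their preparation. Then project the clock onto the uniform superposition of $0,\dots,\ell n-1$. The resulting block is
$$\sqrt{\ell n/K}\;\mathbb E[S_N]=\mathbb E[S_N]/\sqrt2.$$

**Step 3: Error.** Let $\Omega$ be the union of the closed discs $|z|\le1$ and $|z-1|\le r$. The rational function $F$ is bounded by $B$ on $\Omega$, so it has no poles there. Since $F(1)-S_t$ is the coefficient of $z^t$ in $(F(1)-F(z))/(1-z)$, Cauchy's formula gives
$$F(1)-\mathbb E[S_N]=\frac1{2\pi i}\oint_{\partial\Omega}\frac{F(1)-F(z)}{1-z}\,\mathbb E[z^{-N}]\,\frac{dz}z.$$

On $\partial\Omega$ we have $1\le|z|\le2$ and $|z-1|\ge r$. Hence $|\mathbb E[z^{-N_0}]|\le1$, and for $k\ge1$,
$$|\mathbb E[z^{-N_k}]|=\frac{|1-z^{-n}|}{n|1-z^{-1}|}\le\frac4{n|z-1|}\le\frac r{2|z-1|}.$$
It follows that $|\mathbb E[z^{-N}]|\le2^{-\ell}r/|z-1|$.

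The integral of $r/|z-1|^2$ is at most $2\pi$ on the small arc of $\partial\Omega$. On the unit circle, $|e^{i\varphi}-1|\ge2|\varphi|/\pi$, so the other arc contributes at most $\pi^2/2$. Therefore
$$\|F(1)-\mathbb E[S_N]\|\le4B\,2^{-\ell}\le\epsilon.$$
The resource counts follow from the description of the circuit. ∎

## Appendix C: Proof of Theorem 6

Put $c_j=1/2$ if $s_j=1$, and $c_j=2\kappa_j$ if $s_j=-1$. Let $X_j=(c_jA_j)^{s_j}$. Then
$$\frac I{2\kappa_j}\le X_j\le\frac I2,\qquad\Lambda(w;X_1,\dots,X_m)=\frac Y{2\alpha}.$$
Take the network of Lemma 5 with $\eta=\epsilon/12$. Its response $M=M(\mathbf X)$ satisfies $\|M\|\le1/2$ and
$$\|M-Y/(2\alpha)\|\le\epsilon/6.\tag{C1}$$

Write $\operatorname{Cay}(X)=(I-iX)(I+iX)^{-1}$. Use the delays $\tau_j=\lfloor\kappa/\kappa_j\rfloor$ and the radius $r=\gamma/\kappa$, where $\gamma\le1/10$ is an absolute constant fixed in Step 2. Throughout, $|z-1|\le r$ and $\sigma\in\{\pm1\}$.

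**Step 1: One input.** Conjugate $|0\rangle\langle1|\otimes U_j+|1\rangle\langle0|\otimes U_j^\dagger$ by a Hadamard gate on the new qubit. The result is a Hermitian unitary $H_j$ with $\iota^\dagger H_j\iota=A_j$, where $\iota x=|0\rangle_{a+1}\otimes x$.

Let $\mathcal L=\mathbb C^d\oplus(\mathbb C^{2^{a+1}}\otimes\mathbb C^d)$. Let $R_j$ be the reflection that fixes the subspace $\{x\oplus\sqrt{c_j}\,\iota x\}$ and negates its orthogonal complement. With $\varsigma=\sigma s_j$, define
$$T_{j,\sigma}=(s_jI\oplus I)\,R_j\,\big(I\oplus(-i\varsigma H_j)\big).$$

Put $\omega=z^{\tau_j}$ and
$$H_j'=\frac{2\omega H_j-i\varsigma(1-\omega^2)I}{1+\omega^2},\qquad A_j'=\iota^\dagger H_j'\iota=\frac{2\omega A_j-i\varsigma(1-\omega^2)I}{1+\omega^2}.$$
Since $H_j^2=I$, direct multiplication gives $-i\varsigma\omega H_j(I+i\varsigma H_j')=I-i\varsigma H_j'$. For $v=\sqrt{c_j}(I+i\varsigma H_j')\iota x$, it follows that
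$$(x+i\varsigma c_jA_j'x)\oplus(-i\varsigma H_j\,\omega v)=\big(x\oplus\sqrt{c_j}\,\iota x\big)+i\varsigma\big(c_jA_j'x\oplus(-\sqrt{c_j}H_j'\iota x)\big).$$
The first term on the right lies in the fixed space of $R_j$, and the second is orthogonal to that space. So $R_j$ maps this vector to $(x-i\varsigma c_jA_j'x)\oplus v$.

Put $X_j'=(c_jA_j')^{s_j}$, and note that $\operatorname{Cay}(Z^{-1})=-\operatorname{Cay}(-Z)$. For every $\chi\in\mathbb C^d$ there is then a $v$ with
$$T_{j,\sigma}(\chi\oplus z^{\tau_j}v)=\operatorname{Cay}(\sigma X_j')\chi\oplus v.\tag{C2}$$
The inverses involved exist by the next step, which shows that $A_j'$ is invertible and $\|X_j'\|<1$.

**Step 2: Relative perturbations.** Define $\zeta$ by $\operatorname{Cay}(\sigma\zeta)=z$, so that $|\zeta|=|1-z|/|1+z|\le r$. The addition formula for Cayley transforms gives
$$z\operatorname{Cay}(\sigma X_j')=\operatorname{Cay}(\sigma X_j''),\qquad X_j''=(X_j'+\zeta I)(I-\zeta X_j')^{-1}.\tag{C3}$$

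All these matrices are functions of $A_j$, so they can be estimated one eigenvalue at a time. We have $|\omega-1|\le e^{r\tau_j}-1\le2\gamma/\kappa_j$ and $A_j\ge I/\kappa_j$. Hence $A_j'=A_j(I+O(\gamma))$, and so $X_j'=X_j(I+O(\gamma))$. Since $|\zeta|\,\|X_j^{-1}\|\le2\gamma$, we also have $X_j''=X_j(I+O(\gamma))$. The implied constants are absolute. Fix $\gamma$ so that these three relative errors are at most $1/5$. Then
$$\mathbf X''=\mathbf X^{1/2}(I+\Delta)\mathbf X^{1/2},\qquad\|\Delta\|\le1/5,$$
and the response $M''=M(\mathbf X'')$ is defined.

Let $y=u\otimes x+y_{\mathcal E}$ solve (3) for $\mathbf X''$. Orthogonality gives $\langle y,\mathbf X''y\rangle=\langle x,M''x\rangle$. Consequently
$$\tfrac45\|\mathbf X^{1/2}y\|^2\le\|x\|\,\|M''x\|,\qquad\|M''x\|^2\le\|\mathbf X''y\|^2\le\tfrac12\big(\tfrac65\big)^2\|\mathbf X^{1/2}y\|^2.$$
Together these give $\|M''\|\le9/10$. Thus $W_\sigma(z)=\operatorname{Cay}(\sigma M'')$ is continuous on the disc and satisfies
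$$\|W_\sigma(z)\|\le19,\qquad W_\sigma(1)=W^\sigma,\quad\text{where }W=\operatorname{Cay}(M).\tag{C4}$$

**Step 3: The whole network.** On $\mathcal H\otimes\mathcal L$, let $T_\sigma$ apply $\sum_j\Pi_j\otimes T_{j,\sigma}$ and then negate $\mathcal J\otimes\mathbb C^d$. Here $\mathbb C^d$ is the first summand of $\mathcal L$. This alternation of a Cayley transform with a reflection is a unitary analogue of the Eyre–Milton scheme [25].

Given $\xi\in\mathbb C^d$, put $x=(I+i\sigma M'')^{-1}\xi$. Solve (3) for $\mathbf X''$ and this $x$, and put $q=y_{\mathcal E}+i\sigma y_{\mathcal J}$. Then
$$(I+i\sigma\mathbf X'')y=u\otimes\xi+q,$$
$$(I-i\sigma\mathbf X'')y=u\otimes W_\sigma(z)\xi+y_{\mathcal E}-i\sigma y_{\mathcal J}.$$
Apply (C2), label by label, to $\chi=z(I+i\sigma\mathbf X'')y$. By (C3), the output is $(I-i\sigma\mathbf X'')y$. Negating $\mathcal J$ turns its last two terms into $q$. So, for a suitable $v$,
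$$T_\sigma\big(z\,u\otimes\xi\ \oplus\ zq\ \oplus\ D(z)v\big)=u\otimes W_\sigma(z)\xi\ \oplus\ q\ \oplus\ v,\tag{C5}$$
where $D(z)$ multiplies the component of $v$ with label $j$ by $z^{\tau_j}$.

**Step 4: Products.** Let $\nu$ be the smallest odd integer with $(4/5)^\nu\le\epsilon/6$. Add a register holding a string $(\sigma_0,\dots,\sigma_{\nu-1})\in\{\pm1\}^\nu$ and a counter $l\in\mathbb Z_\nu$. Let $T$ apply $T_{\sigma_l}$ and then increment the counter on the subspace $u\otimes\mathbb C^d$.

Split the space as follows.

- $\mathcal P$ is $u\otimes\mathbb C^d$, with counter $0$ and any sign string.
- $\mathcal Q_j$, for $j\ge1$, is the part with label $j$ in the second summand of $\mathcal L$.
- $\mathcal Q_0$ is the rest.

Then $T$ has the form $GO$, with $O_j=-i\sigma_ls_jH_j$.

Fix a sign string, and put $\xi_0=z^{-1}\xi$ and $\xi_{l+1}=W_{\sigma_l}(z)\xi_l$. Apply (C5) to $\xi_l$ in sector $l$, and take the direct sum over $l$. The increment moves each $\xi_{l+1}$ to sector $l+1$, and it moves $\xi_\nu$ to $\mathcal P$. This is an equation of the form (5), so on this sign string
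$$F(z)=z^{-1}W_{\sigma_{\nu-1}}(z)\cdots W_{\sigma_0}(z).$$
The identity holds at all but finitely many points of the disc. Since $F$ is rational and the right side is continuous, it holds on the whole disc.

By (C4), $\|F(z)\|\le B=2\cdot19^\nu$. Lemma 4 block-encodes $F(1)$ with normalisation $\sqrt2$ and error $\epsilon/6$ in
$$K=O\big(\kappa(\nu+\log(1/\epsilon))\big)=O(\kappa\log(1/\epsilon))$$
steps.

**Step 5: Undoing the Cayley transform.** Put
$$S=\frac{W^{-1}-W}{2i}=2M(I+M^2)^{-1},$$
so that $\|S\|\le4/5$. The inverse of $x\mapsto2x/(1+x^2)$ on $[-1,1]$ is
$$s\mapsto\frac{1-\sqrt{1-s^2}}s=\sum_{k\text{ odd}}\beta_ks^k,\qquad\beta_k\ge0,\quad\sum_k\beta_k=1.$$
Truncating at degree $\nu$ therefore approximates $M$ to within $(4/5)^\nu\le\epsilon/6$. Expanding the powers of $S$ writes the truncation as $\sum_kb_kW^k$, over odd $k$ with $|k|\le\nu$, where $\sum_k|b_k|\le1$.

The operator $F(1)$ acts as $W^k$ on the string consisting of $(\nu+k)/2$ plus signs followed by minus signs. A linear combination over these $\nu+1$ strings uses the block-encoding of $F(1)$ once. It block-encodes $M$ with normalisation $\sqrt2$ and error $\epsilon/3$. By (C1), this is a block-encoding of $Y$ with normalisation $2\sqrt2\,\alpha$ and error $\alpha\epsilon$. One ancilla rotation changes the normalisation to $3\alpha$.

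**Resources.** Since $\tau_j\ge\kappa/(2\kappa_j)$, the number of queries to $U_j$ is $2\lceil K/\tau_j\rceil=O(\kappa_j\log(1/\epsilon))$.

Represent the two summands of $\mathcal L$ by a flag qubit. Then $R_j$ is a one-qubit reflection on the flag when the $a+1$ ancillas are zero, and a sign otherwise. All other operations in a step are those of Lemma 5, table lookups indexed by $j$, and arithmetic on short registers. Each step therefore costs $(a+m)\operatorname{polylog}(m\kappa/\epsilon)$ gates. The added registers have $\operatorname{polylog}(m\kappa/\epsilon)$ qubits. Every rotation angle comes from an explicit elementary formula, which gives the classical time bound. ∎

## Appendix D: Proof of Theorem 10

**Upper bound.** Pad the purifying registers to a common size, and write
$$|\psi_j\rangle=\mathcal O_j|0\rangle=\sum_{x=1}^d|x\rangle\otimes G_j|x\rangle.$$
Then $G_j^\dagger G_j=\rho_j^{T}$. Transposing (1) shows that the Karcher mean of the $\rho_j^T$ has trace $\widehat F_w$.

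Given an input register, prepare $|\psi_j\rangle$ beside it. Project the input and the system half of $|\psi_j\rangle$ onto the maximally entangled state. This block-encodes $G_j/\sqrt d$ with one query.

Use the network and notation of Lemma 8, with $X_j=\rho_j^T$ and $\eta=\epsilon/12$. The nonzero singular values of $\Pi_{\mathcal E}\mathbf G^\dagger/\sqrt d$ are at least $(d\kappa)^{-1/2}$. So $I-P$ can be block-encoded to error $\epsilon/3$ with $O(\sqrt{d\kappa}\log(1/\epsilon))$ queries to each $\mathcal O_j$.

Taking the trace of (6) gives
$$\operatorname{Tr}M=\langle\Psi|\,I\otimes(I-P)\,|\Psi\rangle,\qquad|\Psi\rangle=\sum_x|x\rangle\otimes\mathbf G(u\otimes|x\rangle).$$
Up to the order of the registers, $|\Psi\rangle=\sum_j\Pi_ju\otimes|\psi_j\rangle$. This is a unit vector, and one controlled query to each $\mathcal O_j$ prepares it.

Lemma 5 and $\widehat F_w\le1$ give $|\operatorname{Tr}M-\widehat F_w|\le\epsilon/3$. A Hadamard test with amplitude estimation [22] adds error $\epsilon/3$ and uses the circuits above $O(1/\epsilon)$ times.

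**Lower bound.** Let $\rho=\operatorname{diag}(1-1/\kappa,1/\kappa)$, and let $\rho_\vartheta$ be its conjugate by the plane rotation through $\vartheta$. Positive definite $2\times2$ matrices with equal determinants satisfy [26, Chapter 4]
$$A\#C=(A+C)\sqrt{\det A/\det(A+C)}.$$
Since $\det(\rho+\rho_\vartheta)=4\det\rho+(1-2/\kappa)^2\sin^2\vartheta$, we obtain
$$\operatorname{Tr}(\rho\#\rho_\vartheta)=(1+y^2)^{-1/2},\qquad y=\frac{\kappa-2}{2\sqrt{\kappa-1}}\sin\vartheta.$$

For small $\epsilon$, choose two values of $y$ in $[1/4,1/2]$ whose fidelities differ by $3\epsilon$. The corresponding angles differ by $O(\epsilon/\sqrt\kappa)$. Following a fixed purification circuit for $\rho$ by either rotation gives two oracles at distance $O(\epsilon/\sqrt\kappa)$ in operator norm. After $Q$ queries, the two final states differ by $O(Q\epsilon/\sqrt\kappa)$. An estimator distinguishes them with constant bias, so $Q=\Omega(\sqrt\kappa/\epsilon)$. ∎

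## Appendix E: Proof of Theorem 11

Put $t=w_j\in(0,1)$. We vary only
$$A_j=\operatorname{diag}(1,x/\kappa_j),\qquad1\le x\le2.$$
In the notation of Appendix C, we choose the other inputs so that $2X_i=C$ for all $i\ne j$. This is admissible whenever $I/\kappa_i\le C\le I$ for those $i$, and it gives $Y/\alpha=C\#_t(2X_j)$.

**Step 1: Hard instances.** In each case we find a diagonal entry of $Y/\alpha$ of the form $b\,\varphi(x)$, where $\varphi$ does not depend on the condition numbers.

In cases 1 and 3, take $C=I$ and the entry $\langle1|\cdot|1\rangle$. In case 1 this gives $b=1$ and $\varphi(x)=x^{-t}$. In case 3 it gives $b=\kappa_j^{-t}$ and $\varphi(x)=x^t$.

In case 2, take
$$C=SC_0S,\qquad S=\operatorname{diag}(1,\kappa_j^{-1/2}),\qquad C_0=\begin{pmatrix}1/2&1/2\\1/2&2\end{pmatrix}.$$
For $\kappa_j\ge4$ we have $C_0\ge\operatorname{diag}(1/\kappa_j,1)$ and $\operatorname{Tr}C\le1$. Hence $I/\kappa_j\le C\le I$, and the instance is admissible. Since $A_j=S\operatorname{diag}(1,x)S$, congruence invariance shows that the entry $\langle0|\cdot|0\rangle$ has $b=1$ and
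$$\varphi(x)=\langle v,E(x)^tv\rangle,\qquad v=C_0^{1/2}|0\rangle,\qquad E(x)=C_0^{-1/2}\operatorname{diag}(1,x)\,C_0^{-1/2}.$$

**Step 2: Analytic continuation.** Use the branch of the power function cut along the negative imaginary axis. If $\operatorname{Im}x\ge0$ and $x\ne0$, then $E(x)$ is invertible and has positive semidefinite imaginary part, so its spectrum avoids the cut.

In all three cases, $\varphi$ is therefore bounded and analytic on a thin connected neighbourhood $\Omega\subset\{|x|<3\}$ of the curve formed by $[1,2]$ and the upper unit semicircle. The domain $\Omega$ does not depend on the condition numbers.

Moreover, $\operatorname{Im}\varphi(-1)\ne0$. This is immediate in cases 1 and 3. In case 2, the Hermitian matrix $E(-1)$ has one positive eigenvalue and one negative eigenvalue $-\lambda$, with unit eigenvector $v_-$. Thus
$$\operatorname{Im}\varphi(-1)=\lambda^t\sin(\pi t)\,|\langle v_-,v\rangle|^2.$$
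If this vanished, $v$ would be an eigenvector of $E(-1)$. Since $E(-1)v=C_0^{-1/2}|0\rangle$, the vector $|0\rangle$ would then be an eigenvector of $C_0$, which it is not.

**Step 3: Degree bound.** With the system qubit written first, use the oracle
$$U_j=|0\rangle\langle0|\otimes I+|1\rangle\langle1|\otimes\begin{pmatrix}\sin\vartheta&\cos\vartheta\\ \cos\vartheta&-\sin\vartheta\end{pmatrix}.$$
It is unitary for every real $\vartheta$, and it block-encodes $A_j$ when $\sin\vartheta=x/\kappa_j$.

Suppose the circuit makes $Q$ queries to $U_j$. Let $P(\vartheta)$ be $\beta$ times the real part of the chosen entry of its block. Then $P$ is a real trigonometric polynomial of degree at most $Q$, bounded by $\beta$ on the real line. The maximum principle gives $|P(\vartheta)|\le\beta e^{Q|\operatorname{Im}\vartheta|}$ for complex $\vartheta$.

Consider the analytic function
$$f(x)=b^{-1}P\big(\arcsin(x/\kappa_j)\big)-\varphi(x),\qquad x\in\Omega.$$
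On $\Omega$ we have $|\arcsin(x/\kappa_j)|\le5/\kappa_j$. So there are constants $c_1\ge1$ and $c_2>0$, depending only on $t$, such that

- $|f|\le\epsilon/b$ on $[1,2]$, by correctness of the circuit;
- $|f|\le c_1\beta e^{5Q/\kappa_j}/b$ on $\Omega$; and
- $|f(-1)|\ge|\operatorname{Im}\varphi(-1)|\ge c_2$, because $P$ is real on the real line.

The two-constants theorem [27, Section 4.3] states that an analytic function with $|f|\le B$ on $\Omega$ and $|f|\le B'\le B$ on $[1,2]$ satisfies $|f(-1)|\le (B')^{\omega}B^{1-\omega}$. Here $\omega>0$ is the harmonic measure of $[1,2]$ in $\Omega\setminus[1,2]$, seen from $-1$. It follows that $c_2\le\epsilon^\omega c_1\beta e^{5Q/\kappa_j}/b$, or
$$Q\ge\frac{\kappa_j}5\Big(\omega\log\frac1\epsilon-\log\frac{c_1\beta}{c_2b}\Big).$$

We have $b=1$ in cases 1 and 2, and $b\ge1/\kappa_j$ in case 3. Taking $c_0=2/\omega$ and $\epsilon_0=\min\{1/4,(c_2/c_1)^{2/\omega}\}$ gives
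$$Q\ge\frac{\omega}{10}\,\kappa_j\log\frac1\epsilon$$
in each case. ∎
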